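\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniform critical laws for the nonbacktracking expansion of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The message passing equations for percolation on a finite graph are exact on an infinite tree, its nonbacktracking expansion. For each fixed graph the transition on this tree has mean-field exponents, but in a region of uncontrolled width. We prove critical laws that hold uniformly over all graphs with degrees at most $b+1$, whatever their size and structure. They are governed by one exponent, $\beta=\min\{1,\,3\ln(1/p)/\ln b\}$, where $p$ is the link probability. A change of $p$ by $\eps$ changes the order parameter by $O(\eps^\beta)$. After $t$ iterations, message passing gives the order parameter to within $O(t^{-\beta})$, even at the threshold. The mean relative size of the largest cluster in the original graph of $N$ nodes exceeds this order parameter by at most $O(N^{-\beta/3})$. We construct graphs attaining these bounds. Thus mean-field bounds at the threshold survive the infinite size limit if the leading nonbacktracking eigenvalue satisfies $\lambda_1^3\ge b$, and can fail at any smaller $\lambda_1>1$. For graphs without weakly connected modules, we show that the error of message passing is exponentially small in the length of the shortest loop.
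\end{abstract}

\maketitle

\section{Introduction}

Percolation on a tree can be solved by recursion, because different branches are independent. Written for a graph with loops, the same recursion gives the message passing equations. They predict a transition at $p_c=1/\lambda_1$, where $\lambda_1$ is the leading eigenvalue of the nonbacktracking matrix \cite{karrer,hamilton}. Tim\'ar \textit{et al.}~\cite{timar} showed that these equations exactly describe the nonbacktracking expansion (NBE) of the graph, an infinite tree realized locally by the cloned networks of Ref.~\cite{faqeeh}. They found that the order parameter of the NBE grows linearly, $S\cong\Omega\,(p-p_c)$, and expressed the slope $\Omega$ through the principal eigenvector.

This linear law is obtained for a fixed graph as $p\to p_c$. It does not tell us how large $\Omega$ can be, or what remains of the law as the graph grows. Later work examined the solutions at individual nodes \cite{kuhn}, their accuracy \cite{allard}, the effects of localization \cite{pastor}, and corrections due to short loops \cite{cantwell}. Hiraoka \cite{hiraoka} recently gave numerical evidence that the solutions detect clusters with loops rather than the giant cluster.

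Rigorous results cover particular situations. The largest cluster has $O(N^{2/3})$ nodes in a $(b+1)$-regular graph at $p=1/b$ \cite{nachmias}, and in any graph up to a threshold set by the adjacency matrix \cite{lemonnier}, which lies below $1/\lambda_1$. For sequences of expanders, the limiting size of the giant cluster away from the threshold is determined by local structure \cite{alon,krivelevich,alimohammadi}. On the other hand, random infinite graphs of bounded degree can have very irregular transitions \cite{angel}. Convergence of message passing at a rate independent of size is known for the free energy of the Ising ferromagnet \cite{koehler}. We know of no earlier critical law for percolation on the NBE that is uniform in the graph.

Here we find such laws in their optimal form. We bound the variation of the order parameter, the error of the iterations, and the tail of the cluster size distribution, for all graphs of given maximum degree, below, at, and above the threshold. The bounds are of mean-field type when $bp^3\le1$. For every larger $p$ they have different exponents, and we construct graphs attaining them. We then apply the bounds to the accuracy of message passing on the original graph, a problem left open in Ref.~\cite{timar}.

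\section{Definitions}
\label{s2}

Let $\G$ be a finite simple undirected graph with $N$ nodes and degrees at most $b+1$, where $b\ge2$. Links are open independently with probability $p$. A directed link $e=(i,j)$ is followed from $i$ to $j$, and $\bar e=(j,i)$ is its reverse. We write $e\to f$, and call $f$ a successor of $e$, if $f=(j,k)$ with $k\ne i$. This relation defines the nonbacktracking matrix. Every link has at most $b$ successors and at most $b$ predecessors.

The NBE seen from node $i$ is the tree of nonbacktracking walks starting at $i$, each labeled by its last node. It is also known as the universal cover. We denote its root by $o_i$. For percolation on this tree, the \textit{branch} $e$ is the part of the open cluster reached by following $e$; it is empty if $e$ is closed. The probabilities $a_e$ that branches are infinite satisfy
\begin{equation}
a_e=pF_e(\mathbf a),\qquad F_e(\mathbf a)=1-\prod_{f:\,e\to f}(1-a_f),
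\label{mp}
\end{equation}
and the order parameter is
\begin{equation}
S(p)=\frac1N\sum_i\Big[1-\prod_{j\in\partial i}(1-a_{(i,j)})\Big],
\label{S}
\end{equation}
where $\partial i$ is the set of neighbors of $i$.

We iterate Eq.~(\ref{mp}) from $a_e^{(1)}=p$. Then $a^{(t)}_e$ is the probability that branch $e$ has depth at least $t$, that is, that an open path of $t$ links begins with $e$. It decreases to $a_e$. Inserting $\mathbf a^{(t)}$ into Eq.~(\ref{S}) defines $S^{(t)}$. We write $P_n$ for the probability, averaged over $i$, that the cluster of $o_i$ is finite and has at least $n$ nodes.

The \textit{density} of a random set of nodes of the NBE is the probability, averaged over $i$, that it contains $o_i$. Densities of finite objects, such as links or paths, are defined by sharing the weight of each object equally among its nodes. We use the mass transport principle \cite{aldous}: if nodes send nonnegative masses to each other by a rule that does not refer to the root, then the mean mass sent by $o_i$ equals the mean mass received, after averaging over $i$. Indeed, the two means are sums over the nonbacktracking walks of $\G$, and reversal of walks turns one into the other. In particular, a counting inequality valid in every finite cluster also holds for densities.

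Throughout, $p$ lies in a fixed closed interval $I\subset(0,1)$. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $b$ and $I$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.

\section{Uniform properties of the nonbacktracking expansion}
\label{s3}

Let
\begin{equation}
\beta=\beta(p)=\min\Big\{1,\ \frac{3\ln(1/p)}{\ln b}\Big\}.
\label{beta}
\end{equation}
Our main result is that, \textit{for every graph $\G$, all $0<\eps\le p$, and all integers $t,n\ge1$,}
\begin{align}
S(p)-S(p-\eps)&\lesssim\min\{\eps^\beta,\ \eps N^{(1-\beta)/3}\},\label{r1}\\
S^{(t)}(p)-S(p)&\lesssim t^{-\beta},\label{r2}\\
P_n&\lesssim n^{-\beta/(3-\beta)}.\label{r3}
\end{align}
Nothing is assumed about loops, correlations, modules, localization, or the distance to the threshold.

The function $\beta(p)$ is Lipschitz, so $\eps^{\beta(p)}\asymp\eps^{\beta(p-\eps)}$. For $p>p_c$, both in $I$, Eq.~(\ref{r1}) therefore gives
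\begin{equation}
S(p)\lesssim(p-p_c)^{\beta_c},\qquad \Omega\lesssim N^{(1-\beta_c)/3},
\label{crit}
\end{equation}
where $\beta_c=\min\{1,\,3\ln\lambda_1/\ln b\}$. In particular, the slope found in Ref.~\cite{timar} is bounded independently of $N$ whenever $\lambda_1^3\ge b$.

All three bounds follow from comparing two vectors of messages, $0\le a_f\le a'_f\le p$. Integrating along the line between them, we get
\begin{equation}
p[F_e(\mathbf a')-F_e(\mathbf a)]=\sum_{f:\,e\to f}K_{ef}(a'_f-a_f),
\label{diff}
\end{equation}
where, for $e=(i,j)$ and $f=(j,k)$,
\[
K_{ef}=p\int_0^1\!du\prod_{l\in\partial j\setminus\{i,k\}}
\big[1-(1-u)a_{(j,l)}-ua'_{(j,l)}\big].
\]
We set $K_{ef}=0$ if $f$ is not a successor of $e$. For $e\to f$ we have
\begin{equation}
K_{ef}=K_{\bar f\bar e},\qquad p(1-p)^{b-1}\le K_{ef}\le p .
\label{K}
\end{equation}
Below, $\mathbf K$ denotes any matrix with these properties.

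For a nonnegative vector $\mathbf x$ on directed links, put $\av{x}=N^{-1}\sum_ex_e$ and $\bar x_e=x_{\bar e}$, and define
\begin{equation}
X=\av{x\bar x},\quad Y=\av{x^2\bar x},\quad
T=\frac1N\sum_{e,f,f'}x_ex_fx_{f'} .
\end{equation}
The last sum runs over ordered triples of distinct links leaving a common node. Since $Y=\frac12\av{x\bar x(x+\bar x)}\ge\av{(x\bar x)^{3/2}}$, H\"older's inequality gives
\begin{equation}
X\le(b+1)^{1/3}\,Y^{2/3}.
\label{XY}
\end{equation}

The first ingredient is a cubic inequality. If $\mathbf z=\mathbf K\mathbf x\le\mathbf x$, then
\begin{equation}
\av{z^2\bar x}\le pY+T .
\label{cubic}
\end{equation}
To see this, expand $z_e^2=(\sum_fK_{ef}x_f)^2$, multiply by $x_{\bar e}$, and sum over $e$. The off-diagonal terms contribute at most $NT$. By Eq.~(\ref{K}), the diagonal terms contribute at most
\[
p\sum_fx_f^2\sum_{e}K_{\bar f\bar e}x_{\bar e}
=p\sum_fx_f^2z_{\bar f}\le pNY .
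\]
Now suppose that
\begin{equation}
\mathbf x=\mathbf K\mathbf x+\boldsymbol\sigma,\qquad 0\le\sigma_e\le\eta .
\label{stat}
\end{equation}
Then $x_e^2\le z_e^2+2\eta x_e$, and Eq.~(\ref{cubic}) yields
\begin{equation}
(1-p)Y\le T+2\eta X .
\label{YT}
\end{equation}

The second ingredient leads from $Y$ back to the mean. Let $M\ge x_e^{(0)}\ge\dots\ge x_e^{(J)}\ge0$, where $\mathbf x^{(j+1)}=\mathbf K^{(j)}\mathbf x^{(j)}+\boldsymbol\sigma^{(j)}$ and $0\le\sigma^{(j)}_e\le\eta$. Then, with $Y$ evaluated at $\mathbf x^{(0)}$,
\begin{equation}
\av{x^{(J)}}\lesssim Mp^J+\eta+M^{1-\beta}Y^{\beta/3}.
\label{spread}
\end{equation}
For a solution of Eq.~(\ref{stat}) we may take a constant sequence and drop the term $Mp^J$. The exponent (\ref{beta}) arises here. A large message is passed to at most $b$ links, each time with a factor of at most $p$, so the sum of cubes can grow only if $bp^3>1$.

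In each application, $T$ is bounded by the density of nodes with three branches of a given kind, and such nodes can be counted geometrically. The Appendix proves Eq.~(\ref{spread}) and carries out these counts, completing the proof of Eqs.~(\ref{r1})--(\ref{r3}).

\section{Extremal examples}
\label{s4}

For $bp^3\le1$ the exponents in Eqs.~(\ref{r1})--(\ref{r3}) are $1$, $1$, and $1/2$, those of a critical Bethe lattice. We now fix any $p<1$ with $bp^3\ge1$ and show that all three bounds are attained, up to constant factors, at or arbitrarily near this $p$.

For large $L$, put $\eps=p^{L/2}$. We construct a connected graph with $N\asymp\eps^{-3}$, $|p_c-p|\lesssim\eps$, and
\begin{equation}
S(p')\gtrsim\eps^{\beta-1}(p'-p_c),\qquad p_c\le p'\le p_c+\eps .
\label{lower}
\end{equation}

Take a rooted tree of height $L$ whose leaves have height $0$ and whose nodes at height $j$ have $b_j$ children, $1\le b_j\le b$. Make two copies and join corresponding leaves by links, which we call rungs. Link one of the two roots to the root of a complete $b$-ary tree of depth $k$. Put $N_j=b_1\cdots b_j$ and $D_j=p^jN_j$, with $N_0=D_0=1$.

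The NBE of this graph consists of finite trees joined by rungs. After crossing a rung, let $Z$ be the number of further rungs of the tree just entered that can be reached and crossed along open links. Successive crossings form a Galton--Watson process with mean offspring
\begin{equation}
W(p)=\E Z=\sum_{j=1}^L(N_j-N_{j-1})\,p^{2j+1},
\end{equation}
so $W(p_c)=1$.

We first choose the $b_j$ so that the partial sums of $W$ approach $1$ while $D_j$ grows slowly. Put $\tau=p^{-1/2}-1$ and $w_0=1/p$, and define recursively
\begin{gather*}
y_j=w_{j-1}/p^2,\qquad b_j=\max\{1,\lceil y_j-\tau\rceil\},\\
w_j=(y_j-b_j+1)/b_j .
\end{gather*}
By induction,
\begin{equation}
1-\sum_{i=1}^j(N_i-N_{i-1})\,p^{2i+1}=w_jp^{j+1}D_j .
\label{rem}
\end{equation}
For $j\ge1$ we have $w_j\le1+\tau\le1/p$. Hence $y_j\le p^{-3}\le b$ and $b_j\le b$. If $b_j\ge2$, then $w_j>\tau/b$, while if $b_j=1$, then $w_j=w_{j-1}/p^2$. Thus $w_j\asymp1$, runs of $b_j=1$ have bounded length, and $\sum_j1/N_j\lesssim1$. Moreover,
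\[
w_jb_j^2=y_j+(b_j-1)(y_j-b_j)\le(1+\tau)y_j .
\]
It follows that $w_jD_j^2\le p^{-1/2}w_{j-1}D_{j-1}^2$, so $D_j\lesssim p^{-j/4}$.

Next we replace $b_{J+1},\dots,b_L$ by $b$, taking the largest $J$ for which the new $D_L$ is at least $1/\eps$. The choice $J=0$ qualifies, since $bp\ge p^{-2}$. For large $L$, the choice $J=L$ does not. Raising $J$ by one reduces $D_L$ by a factor of at most $b$, so $D_L\asymp1/\eps$. For $j\ge J$,
\[
D_j=D_L(bp)^{j-L}\lesssim\eps^{-1}p^{2(L-j)},\qquad p^jD_j\lesssim\eps\,p^{L-j}.
\]
The remainder (\ref{rem}) at $j=J$ and the sum of the terms of $W$ with $j>J$ are therefore both $O(\eps)$. So $|W(p)-1|\lesssim\eps$. Since $d\ln W/d\ln p\ge3$, we obtain $|p_c-p|\lesssim\eps$. We also have
\begin{equation}
\Sigma_j\equiv\sum_{i=0}^jD_i\lesssim p^{-j/4}+\eps^{-1}p^{2(L-j)} .
\label{Sigma}
\end{equation}

The two joined trees contain $2N_L\sum_j1/N_j\asymp\eps^{-3}$ nodes. We choose $k$ with $b^k\asymp\eps^{-3}$. Then $N\asymp\eps^{-3}$ and $p^k\asymp\eps^\beta$.

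Now let links be open with probability $p'\in(p_c,p_c+\eps]$. Both $L$ and $k$ are $O(\ln(1/\eps))$, so replacing $p$ by $p'$ changes all the powers involved by bounded factors. Let $V_j$ be the number of leaves reached by descending open paths from a node of height $j$. Sorting pairs of leaves by the height of their lowest common ancestor gives
\begin{equation}
\E V_j\asymp D_j,\qquad \E V_j^2\lesssim D_j\Sigma_j\le\Sigma_j^2 .
\label{V}
\end{equation}
The entry leaf is connected to its ancestor at height $j$ with probability $p'^j$. The number of leaves reached through the other children of that ancestor is independent of this event and is at most $V_j$. Minkowski's inequality and Eq.~(\ref{Sigma}) then give
\[
(\E Z^2)^{1/2}\lesssim\sum_jp^{j/2}\Sigma_j\lesssim1 .
\]
The survival probability $\theta>0$ of the Galton--Watson process obeys
\[
\theta=1-\E(1-\theta)^Z\ge W(p')\theta-\tfrac12\theta^2\,\E Z^2 .
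\]
Hence $\theta\gtrsim W(p')-1\gtrsim p'-p_c$.

Thus the leaves are connected to infinity through their own rungs independently, each with probability at least $u=c\,(p'-p_c)$. By the second moment inequality, the root reaches such a leaf with probability at least of order
\[
\frac{(uD_L)^2}{uD_L+u^2D_L\Sigma_L}\asymp\frac{p'-p_c}{\eps}.
\]
The $b^k\asymp N$ leaves of the attached tree are each connected to this root, independently of that event, with probability $p'^{\,k+1}\asymp\eps^\beta$. This proves Eq.~(\ref{lower}).

Equation~(\ref{lower}) gives $S(p_c+\eps)\gtrsim\eps^\beta$ and $\Omega\gtrsim N^{(1-\beta)/3}$, so both parts of Eq.~(\ref{r1}) are sharp. An open path of $t$ links survives dilution from $p'$ to $p_c$ with probability $(p_c/p')^t$. Therefore $S^{(t)}(p_c)\ge(p_c/p')^tS(p')$. Taking $p'=p_c+\eps$ and $t=\lceil1/\eps\rceil$, we find $S^{(t)}(p_c)\gtrsim t^{-\beta}$, so Eq.~(\ref{r2}) is sharp.

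For Eq.~(\ref{r3}) it suffices to let $\G$ be the complete $b$-ary tree of depth $k$. By the moment bounds (\ref{V}) and the Paley--Zygmund inequality, the cluster of its root has at least $n=(bp)^k/2\asymp N^{1-\beta/3}$ nodes with probability bounded away from zero. Hence $P_n\gtrsim n/N\asymp n^{-\beta/(3-\beta)}$.

The exponent $\beta$ also occurs as an actual critical exponent in a limit of finite graphs. Our constants are uniform in $p$, so carrying out the construction at $p+C\eps$ puts the threshold between $p$ and $p+O(\eps)$. Take disjoint unions in which copies of the graph of height $L$ hold a limiting fraction of nodes proportional to $L^{-2}$, for all large $L$. The limiting order parameter $S_\infty$ vanishes up to $p$. By Eqs.~(\ref{r1}) and (\ref{lower}), for small $\delta>0$,
\begin{equation}
\delta^\beta/\ln^2\delta\lesssim S_\infty(p+\delta)\lesssim\delta^\beta .
\end{equation}
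A degree cutoff therefore does not guarantee the exponent $1$ in the infinite size limit.

\section{Accuracy of message passing on the original graph}
\label{s5}

We turn to percolation on $\G$ itself. Let $S_\G$ be the mean relative size of the largest cluster, and let $S_{\G,n}$ be the mean fraction of nodes in clusters of more than $n$ nodes.

Explore the cluster of $i$, testing only links that lead to unvisited nodes. The exploration lifts to the NBE, and distinct tested links have distinct lifts. So the cluster size of $o_i$ stochastically dominates that of $i$, as in Ref.~\cite{benjamini}. Thus $S_{\G,n}\le S+P_n$. Also $S_\G\le n/N+S_{\G,n}$. Using Eq.~(\ref{r3}) with $n=\lceil N^{1-\beta/3}\rceil$, we obtain, \textit{for every graph},
\begin{equation}
S_\G(p)\le S(p)+CN^{-\beta/3}.
\label{r4}
\end{equation}
This is the finite-size form of the upper bound noted in Ref.~\cite{timar} for infinite networks. The complete $b$-ary tree shows that it is sharp whenever $bp^3\ge1$. Random regular graphs attain it at $p=1/b$ \cite{nachmias}. At $p=1/\lambda_1$, Eq.~(\ref{r4}) bounds the mean size of the largest cluster by
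\[
CN^{\max\{2/3,\ 1-\ln\lambda_1/\ln b\}} .
\]

A bound in the opposite direction must involve short loops. For $r\ge2$, let $\rho_r$ be the smallest fraction of nodes whose removal destroys all loops of length at most $2r$. We claim that, \textit{with no restriction on degrees},
\begin{equation}
S_{\G,n}\ge S-n^2p^{r-1}-n\rho_r .
\label{r5}
\end{equation}

Call a cluster plain if its nodes induce a tree in $\G$. A plain cluster containing $i$ has a unique lift containing $o_i$. The lift has the same numbers of internal and boundary links, and so the same probability of being the cluster. The mean fraction of nodes in plain clusters is therefore at most $1-S$. It remains to count the nodes in nonplain clusters of size at most $n$.

Fix a set $U$ of $\rho_rN$ nodes meeting all loops of length at most $2r$. The small clusters that meet $U$ contain at most $n\rho_rN$ nodes. Any other nonplain cluster carries a loop avoiding $U$, formed by an open path and one extra link. Let $\Gamma$ be the path of $r$ consecutive links of this loop that begins with the extra link, and let $i$ and $j$ be its ends. Then two independent events occur:
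\begin{itemize}
\item[(i)] The last $r-1$ links of $\Gamma$ are open.
\item[(ii)] Open links outside $\Gamma$ join $i$ to $j$, and the cluster of $i$ would have at most $n$ nodes even if all of $\Gamma$ were open.
\end{itemize}
Event (ii) implies that the actual cluster $\mathcal C_i$ of $i$ contains $j$ and has at most $n$ nodes. For given $i$ and $j$ there is at most one such path $\Gamma$, because two would create a loop of length at most $2r$ avoiding $U$. The mean number of these clusters is thus at most
\[
p^{r-1}\sum_{i,j}\Prob(j\in\mathcal C_i,\ |\mathcal C_i|\le n)\le p^{r-1}nN .
\]
Each has at most $n$ nodes, which proves Eq.~(\ref{r5}).

Put $\Lambda=p^r+\rho_r$ and $n=\lceil\Lambda^{-1/3}\rceil$. Equations~(\ref{r3}) and (\ref{r5}) give
\begin{equation}
|S_{\G,n}-S|\lesssim\Lambda^{\beta/9}.
\label{r6}
\end{equation}
So, on any graph with few short loops, message passing gives the fraction of nodes in large clusters, whether or not these clusters have merged.

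They do merge if there are no weakly connected modules. Suppose that at least $\phi|A|$ links leave every set $A$ of at most $N/2$ nodes, where $\phi>0$. We show in the Appendix that
\begin{equation}
|S_\G-S|\le C\big(N^{-\beta/3}+\Lambda^{c}\big),
\label{r7}
\end{equation}
where $C$ and $c$ now also depend on $\phi$. The diameter of such a graph is $O(\ln N)$, so the length $\ell_0$ of its shortest loop, if it has one, is $O(\ln N)$ as well. Taking the largest $r$ with $2r<\ell_0$, we see that the error is exponentially small in $\ell_0$. For treelike graphs of bounded degree, this adds a rate to the limit theorems of Refs.~\cite{krivelevich,alimohammadi}, and the rate is uniform across the threshold.

Equation~(\ref{r7}) also applies to the $m$-cloned network, or random $m$-fold lift, of a fixed connected graph with more links than nodes. This network has the same $S$ as the graph. Amit and Linial \cite{amit} proved that it satisfies the above expansion condition with a fixed $\phi>0$, with probability tending to $1$ as $m\to\infty$. A given lifted walk of length $\ell<m$ closes into a simple loop with probability at most $1/(m-\ell)$, so $\E\rho_r\lesssim b^{2r}/m$ for $r\le m/4$. Choose $b^{2r}\asymp m^{1/2}$. Then, with probability tending to $1$, message passing is accurate on the cloned network to $O(m^{-c})$, simultaneously for all $p\in I$.

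\section{Discussion and extensions}

We have found the optimal critical laws shared by the nonbacktracking expansions of all graphs of given maximum degree. For $\lambda_1^3\ge b$, the linear law of Ref.~\cite{timar} holds as an upper bound with a constant independent of the graph. For $\lambda_1^3<b$, the slope can diverge as a power of $N$, and the exponent can fall to $3\ln\lambda_1/\ln b$, but no further.

Our bounds also concern the cost of the method. It was argued in Ref.~\cite{timar} that convergence of the messages requires at least as many iterations as the diameter. Equation~(\ref{r2}) shows that the order parameter converges at a rate independent of the diameter. Accuracy $\delta$ requires $O(\delta^{-1/\beta})$ iterations, and hence $O(N\delta^{-1/\beta})$ operations.

The restrictions on the degrees and on $p$ cannot simply be dropped. A large star has $S=0$ and $S_\G\approx p$, and for a ring $S$ jumps at $p=1$. We have not optimized the exponents in Eqs.~(\ref{r6}) and (\ref{r7}). Finding their best values, and replacing the maximum degree by moments of the degree distribution, remain open problems.

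\section*{Appendix: Derivation of the bounds}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection*{From the cubic mean to the mean}

We prove Eq.~(\ref{spread}). Write $\mathbf x=\mathbf x^{(0)}$. For $j<J$ and a link $e$ that has successors, let $f$ be a successor maximizing $x_f^{(j)}$. Any other successor $f'$ of $e$ is also a successor of $\bar f$. By Eq.~(\ref{K}), $x^{(j)}_{f'}\lesssim x^{(j+1)}_{\bar f}\le x_{\bar f}$. Also $x^{(j)}_{f'}\le x_f$. Therefore
\begin{equation}
x_e^{(j+1)}\le\eta+px_f^{(j)}+C\min\{x_f,x_{\bar f}\}.
\label{dom}
\end{equation}

Put $c_j=Mp^j+\eta/(1-p)$, so that $c_{j+1}=pc_j+\eta$. Define
\[
z_e=\max_{0\le j\le J}\,(x_e^{(j)}-c_j)_+\le x_e ,
\]
where $(\cdot)_+$ is the positive part. If $z_e>0$, the maximum is attained at a positive index, and $e$ has successors. By Eq.~(\ref{dom}), one of them, $f=f(e)$, satisfies
\[
z_e\le pz_f+C\min\{x_f,x_{\bar f}\}.
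\]
Let $\gamma=3/\beta$. Then $\gamma\ge3$, $p^\gamma\le1/b$, and $\gamma$ is bounded on $I$. Raising the last inequality to the power $\gamma$ and using the mean value theorem, we get
\[
z_e^\gamma\le z_f^\gamma/b+CM^{\gamma-3}x_f^2x_{\bar f}.
\]
Fix $u>0$. For each $e$ with $z_e^\gamma>u$, this implies
\[
(z_e^\gamma-u)_++u\Big(1-\frac1b\Big)
\le\frac{(z_f^\gamma-u)_+}{b}+CM^{\gamma-3}x_f^2x_{\bar f}.
\]
Sum over these $e$. Each link serves as $f(e)$ at most $b$ times, so the positive parts on the right sum to no more than those on the left. Taking $u=v^\gamma$, we are left with
\[
\frac1N\,\#\{e:z_e>v\}\lesssim\min\{1,\ M^{\gamma-3}Yv^{-\gamma}\}.
\]
Integration over $v$ gives $\av{z}\lesssim(M^{\gamma-3}Y)^{1/\gamma}=M^{1-\beta}Y^{\beta/3}$. Since $x_e^{(J)}\le c_J+z_e$, Eq.~(\ref{spread}) follows.

For a solution of Eq.~(\ref{stat}) we also apply Eq.~(\ref{dom}) at its largest component. As $\min\{x_f,x_{\bar f}\}^3\le NY$, this gives
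\begin{equation}
\max_ex_e\lesssim\eta+(NY)^{1/3}.
\label{max}
\end{equation}

\subsection*{Variation of the order parameter}

Let $\mathbf x=\mathbf a(p)-\mathbf a(p-\eps)$. By Eq.~(\ref{diff}), it satisfies Eq.~(\ref{stat}) with $\sigma_e=\eps F_e(\mathbf a(p-\eps))$ and $\eta=\eps$. We show that
\begin{equation}
T\lesssim\eps X .
\label{TX}
\end{equation}

Take percolation on the NBE at $p$, and then cut each open link with probability $\eps/p$. Then $x_e$ is the probability that branch $e$ is infinite before cutting and finite afterwards.

The \textit{backbone} is the union of the doubly infinite open paths before cutting. Its nodes of backbone degree at least three are \textit{junctions}, and they divide it into paths called \textit{segments}. A segment starting at a junction is finite with probability one. Otherwise its nodes could each send unit mass to the junction, contradicting the mass transport principle. We ignore segments without junctions.

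Call a segment \textit{broken} if it contains a cut link. Given the backbone, segments are broken independently, one of length $\ell$ with probability
\[
g(\ell)=1-(1-\eps/p)^\ell\le\eps\ell/p .
\]
Let $Q$ be the density of segments, each weighted by $g(\ell)^3$. We prove $T\lesssim Q$ and $Q\lesssim\eps X$.

Consider three links $e,f,f'$ leaving a node. With probability at least $(1-p)^{b-2}x_ex_fx_{f'}$, their branches are infinite before cutting and finite afterwards, and all other links of the node are closed. Hence $T$ is at most a constant times the density of junctions whose cluster after cutting is finite.

Suppose such a cluster contains $s\ge1$ junctions. Together with the unbroken segments between them, these form a tree with $s-1$ segments. At least three segments meet at each junction, so the number $s'$ of broken segments attached to this tree satisfies
\[
s'\ge3s-2(s-1)=s+2 .
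\]
Walk around the tree in $2(s-1)$ steps, one segment per step, listing each broken segment once, during a visit to its junction. In this cyclic list, count the steps from each entry to the second following entry. These counts sum to $4(s-1)<4s'$, so more than half of them are below $8$.

Thus more than $s/2$ of the attached broken segments are \textit{crowded}: one of their ends lies within eight segments of ends of two other broken segments. A segment is attached to at most two clusters. So $T$ is at most a constant times the density of crowded segments. Three given segments are all broken with probability $gg'g''\le(g^3+g'^3+g''^3)/3$. Since degrees are bounded, each segment belongs to a bounded number of such neighboring triples. Mass transport now gives $T\lesssim Q$.

For the second inequality, let $\ell_e$ be the number of initial links shared by all infinite open paths beginning with $e$, before cutting. Put $\ell_e=0$ if there is no such path. Cutting any of these links makes the branch finite, so $x_e\ge\E g(\ell_e)$. Given that $e$ is open, $\ell_e$ and $\ell_{\bar e}$ are independent. Therefore
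\[
x_ex_{\bar e}\ge p\,\E[g(\ell_e)g(\ell_{\bar e})].
\]
For the $j$th link of a segment of length $\ell$, the two numbers are $j$ and $\ell+1-j$. By concavity $g(j)\ge jg(\ell)/\ell$, and so
\[
\sum_{j=1}^\ell g(j)\,g(\ell+1-j)\ge\frac{\ell}{6}\,g(\ell)^2\ge\frac{p}{6\eps}\,g(\ell)^3 .
\]
Hence $Q\lesssim\eps X$, which proves Eq.~(\ref{TX}).

Equations (\ref{YT}), (\ref{TX}), and (\ref{XY}) give $Y\lesssim\eps X\lesssim\eps Y^{2/3}$, that is, $Y\lesssim\eps^3$. By Eq.~(\ref{max}) we may take $M=\min\{1,C\eps N^{1/3}\}$ in Eq.~(\ref{spread}). Since $S(p)-S(p-\eps)\le\av{x}$, we obtain Eq.~(\ref{r1}).

\subsection*{Convergence of the iterations}

Let $x_e^{(t)}=a_e^{(t)}-a_e$. This is the probability that branch $e$ is finite and has depth at least $t$. Denote the corresponding sums by $X_t$, $Y_t$, and $T_t$; none of them increases with $t$. By Eq.~(\ref{diff}), $\mathbf x^{(t+1)}=\mathbf K^{(t)}\mathbf x^{(t)}\le\mathbf x^{(t)}$. So Eq.~(\ref{cubic}) gives $Y_{t+1}\le pY_t+T_t$, and hence
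\begin{equation}
Y_{4t}\lesssim p^{2t}+T_{2t}.
\label{Y4t}
\end{equation}

As before, $T_{2t}$ is at most a constant times the density of nodes in finite clusters that have three branches of depth at least $2t$. Take a finite cluster with $s\ge1$ such nodes and root it anywhere. Let the height of a node be the length of its longest descending path. Each of the $s$ nodes has two children of height at least $2t-1$. The subtree formed by all nodes of height at least $2t-1$ therefore has at least $s+1$ leaves.

From each of these leaves, choose a descending path of $2t-1$ links. The paths are disjoint. Each of the first $t$ links of such a path has branches of depth at least $t$ in both directions: downward along the path, and upward by way of another leaf and its path. The cluster thus contains at least $st$ such links.

A given link has two finite branches of depth at least $t$ with probability $x^{(t)}_ex^{(t)}_{\bar e}/p$. We conclude that $T_{2t}\lesssim X_t/t$. By Eqs.~(\ref{Y4t}) and (\ref{XY}),
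\[
(4t)^3Y_{4t}\le C\big[1+(t^3Y_t)^{2/3}\big].
\]
Since $Y_1\le b+1$, the quantity $t^3Y_t$ is bounded along powers of $4$, and so for all $t$ by monotonicity. Apply Eq.~(\ref{spread}) to $\mathbf x^{(t)},\dots,\mathbf x^{(2t)}$, with $M=1$ and $\eta=0$. We find $S^{(2t)}-S\le\av{x^{(2t)}}\lesssim p^t+t^{-\beta}$, which proves Eq.~(\ref{r2}).

\subsection*{Finite clusters}

Mark each node independently with probability $h$, as in the ghost field method \cite{aizenman}. Let $a'_e$ be the probability that branch $e$ is infinite or contains a marked node beyond the starting node of $e$. Then
\[
a'_e=pF_e(\mathbf a')+ph\,[1-F_e(\mathbf a')].
\]
So $\mathbf x=\mathbf a'-\mathbf a$ satisfies Eq.~(\ref{stat}) with $\eta=h$. Here $x_e$ is the probability that the branch is finite and marked.

In a finite cluster, the nodes with three marked branches are the branching nodes of the subtree spanned by the marks. As in the argument of Burton and Keane \cite{burton}, they are no more numerous than its leaves. Each such leaf is a marked node with a finite marked branch, and these have density at most $h\av{x}$. Hence $T\lesssim h\av{x}$.

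Equations (\ref{YT}) and (\ref{XY}) give $Y\lesssim h\av{x}+h^3$. By Eq.~(\ref{spread}) with $M=1$,
\[
\av{x}\lesssim h^\beta+(h\av{x})^{\beta/3},
\]
and so $\av{x}\lesssim h^{\beta/(3-\beta)}$. Take $h=1/n$. A cluster of at least $n$ nodes then contains a mark with probability above $1/2$. Therefore $P_n\le2(h+\av{x})$, which proves Eq.~(\ref{r3}).

\subsection*{Merging of large clusters}

In view of Eq.~(\ref{r4}), Eq.~(\ref{r7}) requires only a lower bound on $S_\G$. We use a quantitative version of the uniqueness argument of Ref.~\cite{alon}. Constants may now depend on $\phi$, and we may assume that $\Lambda$ is small. Call a cluster of $\G$ large if it has more than $n=\lceil\Lambda^{-1/3}\rceil$ nodes.

Let $H$ be the number of closed links joining two different large clusters. Open the links at independent uniform times in $[0,1]$. At most $N/n$ large clusters are ever formed from two small ones, so there are at most $N/n$ mergers of two large ones. A closed link opens at rate at least $1$, and hence $\int_0^1\E_{p'}H\,dp'\le N/n$. We can therefore choose $p'\in[p-n^{-1/2},p]$ with $\E_{p'}H\le Nn^{-1/2}$. We work at this $p'$.

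Let $\Pi_R$ be the number of pairs of nodes, at distance at most $R$ in $\G$, that lie in different large clusters. For each pair, fix a shortest path and open its links in order. If the pair is counted in $\Pi_R$, then at some step the next link joins two different large clusters. Forcing at most $R$ links open increases the probability of an event by a factor of at most $p'^{-R}$. Each link belongs to at most $C^R$ of the fixed paths. Consequently,
\begin{equation}
\E\Pi_R\le C^R\,\E H\le C^RNn^{-1/2}.
\label{Pi}
\end{equation}

Let $\zeta$ be the fraction of nodes in large clusters other than the largest one. Assign the large clusters, in decreasing order of size, to the lighter of two groups. Each group then contains at least $\zeta N/2$ nodes.

Fix $0<\delta<1$. By the expansion condition, adding the neighbors of a set multiplies its size by at least $1+\phi/(b+1)$ until it exceeds $N/2$. After that, the size of its complement is multiplied by at most $1-\phi/(b+1)$ at each step. So there is an $R\le C\ln(2/\delta)$ such that the $R$-neighborhood of any set of at least $\delta N/2$ nodes misses at most $\delta N/4$ nodes.

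If $\zeta\ge\delta$, it follows that at least $\zeta N/4$ nodes of one group are within distance $R$ of the other. In all cases, then, $\zeta\le\delta+4\Pi_R/N$. By Eq.~(\ref{Pi}),
\[
\E\zeta\le\delta+C\delta^{-C}n^{-1/2}.
\]
Taking $\delta$ to be a small power of $1/n$ gives $\E\zeta\le Cn^{-c}$. Finally, Eqs.~(\ref{r5}) and (\ref{r1}) yield
\begin{align*}
S_\G(p)&\ge S_\G(p')\ge S_{\G,n}(p')-\E\zeta\\
&\ge S(p)-C\big(n^{-\beta/2}+\Lambda^{1/3}+n^{-c}\big),
\end{align*}
which completes the proof of Eq.~(\ref{r7}).

\end{document}
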